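\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.28in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Iso}{Iso}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\title[Finiteness of isospectral plane domains]{Finiteness of isospectral plane domains with trigonometric polynomial curvature}
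\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Sarnak's finiteness conjecture for isospectral plane domains within the class of simply connected domains whose curvature is a trigonometric polynomial of degree at most $N$ in arclength. The union of these classes is $C^\infty$-dense, and we assume no symmetry, convexity or genericity. For large $N$, we also show that a general domain of the class is determined within it by its Dirichlet spectrum. The proofs rest on an a priori bound for complex-valued curvature functions with given heat invariants. For arbitrary smooth domains the conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded plane domain with smooth boundary, and let $\Iso(\Omega)$ be the set of congruence classes of such domains having the same Dirichlet spectrum as $\Omega$. This set is known to be small in several senses:
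\begin{enumerate}
\item Its members have the same area, perimeter and number of holes \cite{Kac,MS}.
\item It is \emph{compact} in the $C^\infty$ topology \cite{Mel,OPS}.
\item It is a \emph{single point} if $\Omega$ is a disc or an ellipse of small eccentricity \cite{HZ22}.
\end{enumerate}
If corners are allowed, there are isospectral domains which are not congruent \cite{GWW}. For smooth domains, one expects that (2) can be improved as follows \cite{Sar}.

\begin{conjecture}[Sarnak]\label{conj}
The set $\Iso(\Omega)$ is finite. In particular, $\Omega$ has no non-trivial isospectral deformation.
\end{conjecture}

We prove this statement inside each member of an increasing sequence of classes whose union is dense among simply connected domains (Theorem~\ref{thm:finite}). We then show that, in these classes, the finite set is in general a single point (Theorem~\ref{thm:generic}). In both results the competing domains are taken from the same class, so they fall short of Conjecture~\ref{conj} itself.

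\subsection{Domains of finite degree}
From now on, a \emph{domain} is a bounded, simply connected open subset of $\RR^2$ with smooth boundary. Let $L$ be its perimeter, and let $\kappa(s)$ be the curvature of its boundary as a function of arclength.

\begin{definition}
A domain has \emph{degree at most $N$} if
\[
\kappa(s)=\sum_{|n|\leq N}\kappa_n e^{2\pi i ns/L}.
\]
It has \emph{finite degree} if this holds for some $N$.
\end{definition}

These are the domains with finitely many nonzero Fourier descriptors in the sense of \cite{ZR}. Every domain is a $C^\infty$-limit of domains of finite degree (Lemma~\ref{lem:dense}).

\begin{alphtheorem}\label{thm:finite}
For every $N\geq 1$ there is an integer $B_N$ such that any set of domains of degree at most $N$ with the same Dirichlet spectrum meets at most $B_N$ congruence classes. The same holds for the Neumann spectrum.
\end{alphtheorem}

For deformations, no bound on the degree is needed.

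\begin{corollary}\label{cor:rigid}
Let $(\Omega_\tau)_{\tau\in[0,1]}$ be a $C^2$-continuous family of domains of finite degree. If their Dirichlet spectrum, or their Neumann spectrum, is independent of $\tau$, then the $\Omega_\tau$ are all congruent.
\end{corollary}

The closest earlier results we know for smooth domains assume a symmetry or concern special domains. Zelditch \cite{Zel} proved that analytic domains with an axis of symmetry, subject to generic conditions, are spectrally determined within that class. Hezari--Zelditch \cite{HZ23} did the same for a centre of symmetry. De Simoi--Kaloshin--Wei \cite{DKW} proved rigidity among axially symmetric domains close to a disc, and Watanabe \cite{Wat} used heat invariants to produce certain spectrally determined ovals. These theorems allow many more competitors than ours. On the other hand, Theorem~\ref{thm:finite} applies to a dense set of domains, convex or not, and has no exceptional set.

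\subsection{Spectral determination}
Normalize the perimeter to be $2\pi$, so that $\kappa_0=1$. Let $\cD_N\subset\RR^{2N}$ be the set of vectors $(\kappa_1,\dots,\kappa_N)$ which come from domains of degree at most $N$. Near each of its points, $\cD_N$ is defined by the two real-analytic equations expressing that the boundary closes up. Let $\cD_N^{\mathrm{reg}}$ be the open subset where these equations have independent differentials. It is a manifold of dimension $2N-2$.

\begin{alphtheorem}\label{thm:generic}
Let $N\geq 3600$. There is a real algebraic subset $\Sigma_N\subset\RR^{2N}$ of dimension at most $2N-3$ such that every domain in $\cD_N\setminus\Sigma_N$ is determined by its Dirichlet spectrum, up to congruence, among all domains of degree at most $N$. In particular, this holds on a dense open subset of $\cD_N^{\mathrm{reg}}$ of full measure.
\end{alphtheorem}

By Lemma~\ref{lem:dense}, the domains covered by Theorem~\ref{thm:generic} for some $N$ are again $C^\infty$-dense. The theorem is an analogue of Wolpert's result for generic hyperbolic surfaces \cite{Wol}. We have not tried to optimize the bound on $N$.

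\subsection{An a priori bound for complex curvature}
Melrose's compactness theorem bounds $\kappa$ in terms of the coefficients of the heat trace. It uses that $\kappa$ is real, and a compact real algebraic set may well have positive dimension. A bound at the \emph{complex} points is much stronger, since a bounded regular function on an irreducible complex variety is constant.

Write $\kappa(s)=1+f(e^{is})$, and let $f$ range over the complex vector space
\[
V_N=\Big\{f(z)=\sum_{0<|n|\leq N}f_nz^n\Big\},\qquad \|f\|^2=\sum|f_n|^2 .
\]
The heat coefficients extend to polynomials $H_k$ on $V_N$, which are invariant under $f(z)\mapsto f(tz)$ for $t\in\CC^\times$; see Section~\ref{sec:heat}. To factor out this non-compact group, call $f$ \emph{balanced} if $\sum n|f_n|^2=0$.

\begin{alphtheorem}\label{thm:bound}
For either boundary condition and every $N\geq1$, there are a finite set $\cS_N$ of positive integers and a constant $C_N$ such that every balanced $f\in V_N$ satisfies
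\[
\|f\|\leq C_N\Big(1+\max_{k\in\cS_N}|H_k(f)|^{1/k}\Big).
\]
\end{alphtheorem}

The passage from such a bound to finiteness through Liouville's theorem is a known technique. See \cite{McM} for rational maps and \cite[\S 3]{JLSZ} for pointed maps to hyperbolic varieties. Complexifying an inverse spectral problem and studying the leading terms of its invariants goes back to work on matrices and discrete Schr\"odinger operators \cite{Fri,Kap}.

\subsection{The heat coefficients of the disc}
The leading homogeneous part of $H_k$ is $c_k\CT(f^k)$. Here $\CT$ is the constant term, and $2\pi c_k$ is the coefficient of $t^{(k-1)/2}$ in the heat trace of the unit disc. Duistermaat and van der Kallen \cite{DvdK} determined when all the $\CT(f^k)$ vanish. To use their theorem, we need enough of the $c_k$ to be nonzero. Many of these numbers have been computed \cite{SW,BH,Lev}, but we need infinitely many.

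\begin{alphtheorem}\label{thm:disc}
If the binary expansion of $m\geq1$ has no two adjacent ones, then $c_{2m}\neq0$ for both boundary conditions. For the Dirichlet condition, $c_3$, $c_5$ and $c_7$ are nonzero as well.
\end{alphtheorem}

The first assertion is proved $2$-adically in Section~\ref{sec:disc}. The resulting set of exponents has density zero, and we show in Section~\ref{sec:sparse} that it nevertheless suffices. Theorems~\ref{thm:bound} and~\ref{thm:finite} follow in Section~\ref{sec:finite}, and Theorem~\ref{thm:generic} in Section~\ref{sec:generic}.

\begin{con}
The Laplacian $\Delta$ is non-negative. Congruences include reflections. We write $\cS=\{2,8,10,32,\dots\}$ for the set of non-empty sums of distinct odd powers of $2$. By Theorem~\ref{thm:disc}, $c_k\neq 0$ for all $k\in\cS$.
\end{con}

\section{Heat invariants as polynomials}\label{sec:heat}

We use the standard description of the heat trace; see \cite{Smi,BG,Mel}.

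\begin{theorem}\label{thm:heat}
Fix the Dirichlet or the Neumann condition. There are universal polynomials $P_k$ in $\kappa,\kappa',\kappa'',\dots$ such that, for every domain $\Omega$,
\[
\Tr e^{-t\Delta}\sim\frac{|\Omega|}{4\pi t}\mp\frac{L}{8\sqrt{\pi t}}+\sum_{k\geq1}t^{(k-1)/2}\int_0^LP_k\,ds\qquad(t\to0^+).
\]
The polynomial $P_k$ is homogeneous of weight $k$, where $\kappa^{(j)}$ has weight $j+1$.
\end{theorem}

Reflecting $\Omega$ replaces $\kappa(s)$ by $\kappa(-s)$. After averaging, we may therefore assume that $P_k$ is invariant under $\kappa^{(j)}\mapsto(-1)^j\kappa^{(j)}$. For $f\in V_N$, put
\[
H_k(f)=\frac1{2\pi}\int_0^{2\pi}P_k\,ds,\qquad\text{where }\kappa(s)=1+f(e^{is}).
\]
The only monomial of weight $k$ with at least $k$ factors is $\kappa^k$. Evaluating on the unit disc shows that its coefficient in $P_k$ is $c_k$. Hence
\begin{equation}\label{eq:top}
H_k(f)=c_k\CT(f^k)+(\text{terms of degree}<k\text{ in the }f_n).
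\end{equation}

Let $G$ be the group of substitutions $z\mapsto tz^{\pm1}$ with $t\in\CC^\times$. The polynomial $H_k$ is invariant under those with $|t|=1$, and hence under all of $G$.

Call $f$ \emph{real} if $f_{-n}=\overline{f_n}$ for all $n$. Call it \emph{two-sided} if it has a pole both at $0$ and at $\infty$. Real elements are balanced, and nonzero balanced elements are two-sided. An \emph{invariant monomial} is a non-constant monomial $\prod f_n^{e_n}$ with $\sum ne_n=0$. It vanishes at every $f$ which is not two-sided.

\begin{lemma}\label{lem:orbits}
Let $f,g\in V_N$ be two-sided.
\begin{enumerate}
\item There is an $r>0$ such that $f(rz)$ is balanced.
\item If all invariant monomials agree on $f$ and $g$, then $g(z)=f(tz)$ for some $t\in\CC^\times$.
\item If $f$ and $g$ come from domains of perimeter $2\pi$ and $g\in Gf$, then these domains are congruent.
\end{enumerate}
\end{lemma}

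\begin{proof}
(1) The sum $\sum nr^{2n}|f_n|^2$ tends to $-\infty$ as $r\to0$ and to $+\infty$ as $r\to\infty$.

(2) The monomials $f_n^mf_{-m}^n$ with $m,n>0$ show that $f$ and $g$ have the same set $I$ of exponents. There is a relation $\sum_{n\in I}ne_n=0$ with all $e_n>0$. So every integer relation among the elements of $I$ is a difference of two non-negative ones. Thus $n\mapsto g_n/f_n$ extends to a homomorphism from the subgroup generated by $I$ to $\CC^\times$, and then to a homomorphism $\ZZ\to\CC^\times$.

(3) After reflecting one domain, we have $g(z)=f(tz)$. Since $|f_n|=|f_{-n}|$ and $|g_n|=|g_{-n}|$, we get $|t|=1$. The two curvature functions then differ by a translation of the arclength.
\end{proof}

\begin{lemma}\label{lem:dense}
Every domain of perimeter $2\pi$ is the $C^\infty$-limit, as $N\to\infty$, of domains in $\cD_N^{\mathrm{reg}}$.
\end{lemma}

\begin{proof}
A real periodic function $\kappa$ of mean $1$ is the curvature of the curve $\gamma$ with $\gamma'(s)=\exp(i\int_0^s\kappa)$. This curve is closed if and only if $\Phi(\kappa):=\int_0^{2\pi}\gamma'\,ds$ vanishes. Let $\kappa$ come from a domain. For real $\delta$ of mean zero, integration by parts gives
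\[
d\Phi_\kappa(\delta)=-i\int_0^{2\pi}\gamma\,\delta\,ds.
\]
The functions $1$, $\operatorname{Re}\gamma$, $\operatorname{Im}\gamma$ are linearly independent. So there are real trigonometric polynomials $\delta_1,\delta_2$ of mean zero whose images span $\CC$ over $\RR$.

Let $\kappa^{[N]}$ be the $N$-th partial Fourier sum of $\kappa$. For large $N$, the implicit function theorem gives real numbers $a_N,b_N\to0$ with $\Phi(\kappa^{[N]}+a_N\delta_1+b_N\delta_2)=0$. The corresponding closed curves converge to $\gamma$ in $C^\infty$. For large $N$ they are therefore embedded, and $d\Phi$ is still surjective there on the span of $\delta_1,\delta_2$.
\end{proof}

\section{Non-vanishing of heat coefficients of the disc}\label{sec:disc}

We first recall how the $c_k$ arise from Debye's expansion of Bessel functions. This computation is classical (cf.\ \cite{SW,BH,Lev}), and we include it to fix the formulas.

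For $\nu\geq0$ and $\lambda>0$, set
\[
R=\sqrt{\lambda^2+\nu^2},\qquad x=\lambda^2/R^2,\qquad D=\lambda\,\partial_\lambda,\qquad W_\nu=\lambda I_\nu'(\lambda)/I_\nu(\lambda).
\]
Then $DR=xR$ and $Dx=2x(1-x)$, and Bessel's equation becomes
\begin{equation}\label{eq:ric}
DW+W^2=R^2.
\end{equation}
It has a unique formal solution $\widehat W=\sum_{k\geq0}p_k(x)R^{1-k}$ with $p_0=1$. The polynomials $p_k$ are given by
\begin{equation}\label{eq:rec}
2p_k=-\sum_{0<i<k}p_ip_{k-i}+(k-2)\,x\,p_{k-1}-2x(1-x)\,p_{k-1}'.
\end{equation}
Write also $R^2/\widehat W=\sum_{k\geq0}\tilde p_k(x)R^{1-k}$. For $k\geq1$, both $p_k$ and $\tilde p_k$ are divisible by $x$.

\begin{lemma}\label{lem:formula}
For $k\geq3$, the Dirichlet coefficients satisfy
\[
c_{k-1}=\frac{J_k}{4\pi\,\Gamma(k/2)},\qquad J_k=\int_{\RR}(1+\nu^2)^{(1-k)/2}\,p_k\Big(\frac1{1+\nu^2}\Big)\,d\nu .
\]
For the Neumann condition, the same holds with $\tilde p_k$ in place of $p_k$.
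\end{lemma}

\begin{proof}
We first check that $\widehat W$ is an asymptotic expansion of $W_\nu$ as $\lambda\to\infty$, uniformly in $\nu\geq0$. Let $W^{[K]}$ be the sum of its first $K$ terms, and put $e=W_\nu-W^{[K]}$. Then
\[
De+(W_\nu+W^{[K]})\,e=O(R^{2-K}).
\]
We have $0<W_\nu=\nu+\lambda I_{\nu+1}/I_\nu\leq2R$, and $W^{[K]}\geq R/2$ for large $\lambda$. Integrating from $\lambda/2$ to $\lambda$ gives $e=O(2^{-R/4}R)+O(R^{1-K})$, as required. By \eqref{eq:ric}, the expansions of $W_\nu$ and $R^2/W_\nu$ may be differentiated termwise.

For an integer $m\geq0$, the product formula for $I_m$ gives
\[
W_m-m=\sum_\mu\frac{2\lambda^2}{\lambda^2+\mu},
\]
where $\mu$ runs over the Dirichlet eigenvalues of the disc with angular frequency $m$. Therefore
\begin{equation}\label{eq:trace}
4\lambda^4\Tr(\Delta+\lambda^2)^{-2}=\sum_{m\in\ZZ}(2-D)\big(W_{|m|}-|m|\big).
\end{equation}
For the Neumann condition, $I_m$ is replaced by $\lambda I_m'$. Thus $W_m$ is replaced by $D\log(\lambda I'_m)=R^2/W_m$.

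Insert the expansion into \eqref{eq:trace}. The remainder after $K$ terms sums to $O(\lambda^{3-K})$. The term $k=0$, together with $-|m|$, contributes
\[
\sum_{m\in\ZZ}\lambda\,g_0(|m|/\lambda),\qquad g_0(t)=\frac{1+2t^2}{\sqrt{1+t^2}}-2t=O(t^{-3}).
\]
The odd derivatives of $g_0$ at $0$ vanish, except for the first. By the Euler--Maclaurin formula, this contribution has the form $a\lambda^2+b+O(\lambda^{-\infty})$.

For $k\geq1$, the summand is $\lambda^{1-k}g_k(m/\lambda)$, where $g_k$ is smooth on $\RR$ and integrable together with all its derivatives. By Poisson summation, the sum equals the integral up to $O(\lambda^{-\infty})$. The integral is $(2-D)(J_k\lambda^{2-k})=kJ_k\lambda^{2-k}$.

On the other hand, $\Tr(\Delta+\lambda^2)^{-2}=\int_0^\infty te^{-\lambda^2t}\Tr e^{-t\Delta}\,dt$. So the coefficient of $\lambda^{2-k}$ on the left of \eqref{eq:trace} is $8\pi\,\Gamma(k/2+1)\,c_{k-1}$. Comparing coefficients for $k\geq 3$ proves the lemma.
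\end{proof}

For example, one finds $J_3=\pi/128$ in the Dirichlet case and $J_3=5\pi/128$ in the Neumann case. These give the known values $c_2=1/(256\sqrt\pi)$ and $c_2=5/(256\sqrt\pi)$.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Write $\widehat W=U+v$, where $U$ collects the odd powers of $R$ and $v=\sum_{m\geq0}p_{2m+1}R^{-2m}$ the even ones. Equation \eqref{eq:ric} splits into
\[
U^2=R^2-Dv-v^2,\qquad DU+2Uv=0.
\]
The second equation gives $D(U^2)+4vU^2=0$. Substitute the first into it, and put $u=x/2$ and $E=D/2$. The result is
\begin{equation}\label{eq:v}
v=-u+R^{-2}\big(E^2v+3vEv+v^3\big),
\end{equation}
where
\[
E(u^jR^{-2m})=\big(ju^j-2(j+m)u^{j+1}\big)R^{-2m}.
\]
By induction, $p_{2m+1}$ lies in $\ZZ[u]$ and has degree at most $2m+1$.

Let $\tau_m$ be its coefficient of $u^{2m+1}$. The degree-raising part of $E$ is divisible by $2$. So \eqref{eq:v} shows that $\tau(T)=\sum\tau_mT^m$ satisfies $\tau\equiv1+T\tau^3$ modulo $2$. By Lagrange inversion,
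\[
\tau_m\equiv\frac1{2m+1}\binom{3m}{m}\equiv\binom{3m}m\pmod 2.
\]
Suppose that $m$ has no two adjacent binary ones. Then adding $m$ and $2m$ involves no carry, so $\tau_m$ is odd by Kummer's theorem.

In the Neumann case, the even powers of $R$ in $R^2/\widehat W$ add up to
\[
\frac{-R^2v}{U^2-v^2}=\frac{-v}{1-2R^{-2}(Ev+v^2)}.
\]
Hence $\tilde p_{2m+1}$ also lies in $\ZZ[u]$ and has degree at most $2m+1$, and it is congruent to $p_{2m+1}$ modulo $2$.

In either case, write the polynomial as $\sum_{j=1}^{2m+1}a_ju^j$, with $a_j\in\ZZ$ and $a_{2m+1}$ odd. Since $\int_\RR(1+\nu^2)^{-n-1}d\nu=\pi4^{-n}\binom{2n}n$, we obtain
\[
\frac{J_{2m+1}}{\pi}=2^{m-1}\sum_{n=m}^{3m}a_{n-m+1}\,8^{-n}\binom{2n}{n}.
\]
The $2$-adic valuation of $\binom{2n}n$ is the binary digit sum $s(n)$. For $1\leq i\leq 2m$ we have
\[
s(3m-i)+3i\geq s(3m)-s(i)+3i>s(3m).
\]
So the term $n=3m$ has strictly smaller valuation than all the others, and $J_{2m+1}\neq0$. By Lemma~\ref{lem:formula}, $c_{2m}\neq0$.

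The last assertion is a finite computation. For even $k$, write $p_k=2\sum_j(-1)^{j-1}r_{k,j}(x/4)^j$. The recursion \eqref{eq:rec} gives
\[
\begin{array}{c|l}
k& r_{k,1},\dots,r_{k,k}\\ \hline
4&1,\ 47,\ 442,\ 1105\\
6&1,\ 233,\ 8456,\ 102766,\ 496950,\ 828250\\
8&1,\ 995,\ 102666,\ 3308703,\ 46282954,\ 314812314,\ 1025625220,\ 1282031525.
\end{array}
\]
Using $\int_\RR(1+\nu^2)^{-n-1/2}d\nu=4^n\big/\big(n\binom{2n}n\big)$ with $n=j+k/2-1$, we find
\[
J_4=\frac4{315},\qquad J_6=\frac{544}{45045},\qquad J_8=\frac{139648}{4849845}.\qedhere
\]
\end{proof}

\section{Constant terms along a sparse set of exponents}\label{sec:sparse}

We need the one-variable case of \cite{DvdK}.

\begin{theorem}[Duistermaat--van der Kallen]\label{thm:dvdk}
If a Laurent polynomial $f\in\CC[z,z^{-1}]$ has a pole both at $0$ and at $\infty$, then $\limsup_{n}|\CT(f^n)|^{1/n}>0$.
\end{theorem}

Let $f\in V_N$ be two-sided, with a pole of order $a$ at $0$, and let $\delta\in V_N$. For large $|y|$, the equation $f(z)=y$ has exactly $a$ roots $z_1(y),\dots,z_a(y)$ in the unit disc, and they are simple. The residue theorem gives
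\begin{equation}\label{eq:res}
F_{f,\delta}(y):=\sum_{k\geq1}\CT(f^{k-1}\delta)\,y^{-k}=\frac1{2\pi i}\oint_{|z|=1}\frac{\delta}{y-f}\frac{dz}z=Q(y)-\sum_{i=1}^a\frac{\delta}{zf'}\big(z_i(y)\big).
\end{equation}
Here $Q(y)$ is the residue at $0$, which is a polynomial in $y$. In particular, $F_{f,\delta}$ is an algebraic function. The next lemma lets us pass from $\cS$ to an arithmetic progression.

\begin{lemma}\label{lem:gap}
Let $A(t)=\sum a_kt^k$ be an algebraic function which is holomorphic at $0$. If $a_k=0$ for all $k\in\cS$, then there is an $M\geq1$ such that $a_{Mn}=0$ for all large $n$.
\end{lemma}

\begin{proof}
Let $T\subset\CC^\times$ be a finite set such that all branches of $A$ are holomorphic on $\CC^\times\setminus T$. Choose $M$ divisible by the order of every root of unity which is a quotient of two elements of $T$. The series $A_M(t)=\sum a_{Mn}t^n$ satisfies $MA_M(t^M)=\sum_{\zeta^M=1}A(\zeta t)$. So it is algebraic, and its singularities in $\CC^\times$ are $M$-th powers of elements of $T$. No quotient of two distinct such powers is a root of unity.

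Suppose that $A_M$ is not a polynomial. Then its radius of convergence $\rho$ is finite. Its Puiseux expansions at the singularities on $|t|=\rho$ give \cite[Theorem~VII.8]{FS}
\[
a_{Mn}=\rho^{-n}n^{\alpha}\Big(\sum_{j=1}^r\gamma_j\omega_j^n+o(1)\Big).
\]
Here $r\geq1$, the $\gamma_j$ are nonzero, and the $\rho/\omega_j$ are distinct singularities on that circle. Thus $|\omega_j|=1$, and $\omega_i/\omega_j$ is not a root of unity for $i\neq j$.

There are $M$ distinct odd powers of $2$ which are congruent modulo $M$. Their sum is an element $Mn_0$ of $\cS$. For fixed $i\geq0$ and all large $l$, the integer $(4^i+4^l)Mn_0$ also lies in $\cS$. Let $l\to\infty$ along a sequence for which each $\omega_j^{4^ln_0}$ has a limit $\eta_j$. We obtain
\[
\sum_{j=1}^r\gamma_j\eta_j\,\omega_j^{n}=0\qquad\text{for }n=4^in_0,\quad i=0,1,2,\dots
\]
By the Skolem--Mahler--Lech theorem, a nonzero non-degenerate linear recurrence sequence has only finitely many zeros \cite[Chapter~2]{EPSW}. As $\gamma_j\eta_j\neq0$, this is a contradiction.
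\end{proof}

\begin{corollary}\label{cor:ct}
If $f\in V_N$ is two-sided, then $\CT(f^k)\neq0$ for some $k\in\cS$.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{lem:gap}, applied to $F_{f,f}(1/t)$, gives $\CT(f^{Mn})=0$ for all large $n$. This contradicts Theorem~\ref{thm:dvdk} for $f^M$.
\end{proof}

\section{Finiteness of isospectral sets}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The balanced elements of norm $1$ form a compact set of two-sided Laurent polynomials. By Corollary~\ref{cor:ct} and Theorem~\ref{thm:disc}, the functions $c_k\CT(f^k)$ with $k\in\cS$ have no common zero on it. By compactness, the same holds for $k$ in a finite subset $\cS_N\subset\cS$. So there is a $c>0$ such that every balanced $f$ satisfies $|c_k\CT(f^k)|\geq2c\|f\|^k$ for some $k\in\cS_N$. If $\|f\|$ exceeds a constant depending only on $N$, then \eqref{eq:top} gives $|H_k(f)|\geq c\|f\|^k$ for this $k$.
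\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Theorem~\ref{thm:heat}, isospectral domains have the same perimeter, which we scale to $2\pi$. They then have the same values $h_k$ of the $H_k$. So their curvatures lie in the complex algebraic set
\[
X=\{f\in V_N\mid H_k(f)=h_k\text{ for all }k\in\cS_N\}.
\]
By B\'ezout's inequality, $X$ has at most $B_N=\prod_{k\in\cS_N}k$ irreducible components.

Every invariant monomial is bounded on $X$. Indeed, it vanishes at the points which are not two-sided. At a two-sided point, it takes the same value as at a balanced point of $X$, by Lemma~\ref{lem:orbits}(1). The balanced points of $X$ form a bounded set by Theorem~\ref{thm:bound}.

It follows that every invariant monomial is constant on each irreducible component of $X$. Consider two domains whose curvatures lie in the same component. If one of them is the disc, then all the $f_nf_{-n}=|f_n|^2$ vanish for the other, so it is the disc too. Otherwise both are two-sided, and the domains are congruent by Lemma~\ref{lem:orbits}(2) and (3).
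\end{proof}

\begin{remark}
The proof uses only the perimeter and finitely many heat coefficients. Their number depends only on $N$, but our argument does not give an explicit value for it or for $B_N$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
By Theorem~\ref{thm:finite}, the family meets only countably many congruence classes. Let $d(\tau)$ be the least $L^2$-distance between the curvatures of $\Omega_\tau$ and $\Omega_0$, over all translations and reflections of the arclength. The function $d$ is continuous and takes countably many values. Hence it is constant, equal to $d(0)=0$.
\end{proof}

\section{Spectral determination of general domains}\label{sec:generic}

In this section we use the Dirichlet condition and assume that $N\geq3600$. We first show that the leading parts of the $H_k$ determine $f$ outside a set of codimension three. The method is to let the monodromy group of $f$ act on \eqref{eq:res}, as in the work of Pakovich and Muzychuk on moment problems \cite{PM,Pak}.

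\subsection{Laurent polynomials with the same constant terms}
Let $f\in V_N$ be two-sided, of degree $n\leq2N$ as a self-map of $\mathbb{P}^1$. Then $f'$ has $n$ zeros in $\CC^\times$, counted with multiplicity. By the \emph{critical values} of $f$ we mean its values at these zeros. Let $L_f$ be the splitting field of $f(z)=y$ over $\CC(y)$, taken inside the field of Puiseux series in $1/y$. Its finite branch points are the critical values of $f$. By \eqref{eq:res}, $F_{f,\delta}\in L_f$.

\begin{lemma}\label{lem:Sn}
If $f$ has more than $N+2$ distinct critical values, then the Galois group of $L_f/\CC(y)$ is the symmetric group $S_n$.
\end{lemma}

\begin{proof}
There are more than $n/2$ critical values, so one of them comes from a single simple zero of $f'$. The group therefore contains a transposition. By Jordan's theorem, it remains to see that it is primitive.

If not, then $f=A\circ B$ for rational maps of degrees $\alpha,\beta\geq2$. The set $A^{-1}(\infty)$ has $e\in\{1,2\}$ points, and its preimage under $B$ is $\{0,\infty\}$. By the Riemann--Hurwitz formula, $A$ has at most $\alpha+e-2$ critical points outside $A^{-1}(\infty)$, and $B$ has at most $(2-e)\beta$ in $\CC^\times$. So $f$ has at most $\alpha+\beta\leq n/2+2\leq N+2$ critical values, a contradiction.
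\end{proof}

\begin{definition}\label{def:good}
An element $f\in V_N$ is \emph{good} if the following hold.
\begin{enumerate}
\item It is two-sided and has more than $N+2$ distinct critical values.
\item Its set of critical values is not stable under multiplication by any root of unity $\zeta\neq1$.
\item We have $\CT(f^k)\neq0$ for some $k\in\{3,5,7\}$, and also for some $k\in\{2,4,8\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:codim}
The elements of $V_N$ which are not good form a constructible set of dimension at most $2N-3$.
\end{lemma}

\begin{proof}
The conditions are clearly constructible. The elements which are not two-sided form a set of dimension $N$. There are only finitely many covers of $\mathbb{P}^1$ of bounded degree with a given branch locus. So the two-sided elements with a given set of critical values form finitely many $G$-orbits. If (1) or (2) fails, that set depends on at most $N+2$ parameters. The corresponding elements thus form a set of dimension at most $N+3$.

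For (3), first restrict to the six-dimensional subspace of $V_N$ with exponents
\[
1,\ -2;\qquad 20,\ -80;\qquad 600,\ -3600.
\]
If a sum of at most seven of these exponents vanishes, then the contribution of each of the three pairs vanishes. On this subspace we therefore have
\[
\CT(f^3)=3f_1^2f_{-2},\qquad\CT(f^5)=5f_{20}^4f_{-80},\qquad\CT(f^7)=7f_{600}^6f_{-3600}.
\]
Their common zero set has codimension three in the subspace. Every component of their common zero set in $V_N$ is a cone, so it meets the subspace and has codimension at least three.

For $k=2,4,8$, argue in the same way with the exponents $1,-1$; $10,-30$; $250,-1750$. Modulo the preceding ones, the three constant terms become $2f_1f_{-1}$, $4f_{10}^3f_{-30}$ and $8f_{250}^7f_{-1750}$.
\end{proof}

\begin{lemma}\label{lem:galois}
Let $f$ be good and $\delta\in V_N$. Let $L_1,\dots,L_r$ be finite Galois extensions of $\CC(y)$, none of which contains $L_f$. If $F_{f,\delta}$ lies in their compositum, then $\delta\in\CC\cdot zf'$.
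\end{lemma}

\begin{proof}
Let $\Gamma$ be the Galois group of $L_fL_1\cdots L_r$ over $\CC(y)$, and let $\Gamma_i$ be the normal subgroup fixing $L_i$. The image of $\Gamma_i$ in $S_n$ is normal and non-trivial, so it contains $A_n$. The group $A_n$ is perfect, and the commutator of two normal subgroups lies in their intersection. Hence the image of $\bigcap\Gamma_i$ also contains $A_n$.

Put $h=\delta/(zf')$. By \eqref{eq:res}, the sum $h(z_1)+\dots+h(z_a)$ is invariant under $A_n$. We have $0<a<n$, and $A_n$ is transitive on subsets of size $a$. So $h$ takes the same value at all $n$ roots of $f(z)=y$. This means that $\delta=\psi(f)\,zf'$ for a rational function $\psi$.

If $f$ takes a finite value with multiplicity $e$ at some point, then $zf'$ vanishes there only to order $e-1$. Since $\delta$ has no pole in $\CC^\times$, it follows that $\psi$ is a polynomial. If $\psi$ were non-constant, the two pole orders of $\delta$ would add up to at least $2n>2N$. So $\psi$ is constant.
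\end{proof}

\begin{theorem}\label{thm:moments}
Let $f\in V_N$ be good.
\begin{enumerate}
\item If $\delta\in V_N$ and $\CT(f^{k-1}\delta)=0$ for all $k\in\cS$, then $\delta\in\CC\cdot zf'$.
\item If $g\in V_N$ and $\CT(g^k)=\CT(f^k)$ for all $k\in\cS\cup\{3,4,5,7\}$, then $g\in Gf$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a root of unity $\zeta$, the series $F_{f,\delta}(\zeta y)$ lies in $L_{f/\zeta}$. If $\zeta\neq1$, this field does not contain $L_f$. This follows by comparing branch points and using Definition~\ref{def:good}(2).

(1) By Lemma~\ref{lem:gap}, there is an $M$ such that $\sum_{\zeta^M=1}F_{f,\delta}(\zeta y)\in\CC(y)$. Now apply Lemma~\ref{lem:galois} to the fields $L_{f/\zeta}$ with $\zeta^M=1$ and $\zeta\neq1$.

(2) By Corollary~\ref{cor:ct}, some $\CT(g^k)$ is nonzero, so $g$ is two-sided. Lemma~\ref{lem:gap} gives an $M$ such that
\[
\sum_{\zeta^M=1}\big(F_{f,f}(\zeta y)-F_{g,g}(\zeta y)\big)\in\CC(y).
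\]
As $f$ is two-sided, it is not a multiple of $zf'$. So Lemma~\ref{lem:galois} shows that $L_f\subset L_{g/\zeta}$ for some root of unity $\zeta$.

Then $g/\zeta$ has more than $N+2$ critical values. By Lemma~\ref{lem:Sn}, its Galois group is $S_{n'}$, where $n'$ is the degree of $g$. This group surjects onto $S_n$. Hence $n'=n$ and $L_f=L_{g/\zeta}$.

Since $n>6$, all subgroups of index $n$ in $S_n$ are conjugate. So a root of $f(z)=y$ and a suitable root of $g(z)=\zeta y$ generate the same field. In other words, $g\circ\mu=\zeta f$ for a M\"obius transformation $\mu$. It preserves the set $\{0,\infty\}$ of poles, so $\mu\in G$.

Finally, $\CT(g^k)=\zeta^k\CT(f^k)$ for all $k$. By Definition~\ref{def:good}(3), $\zeta^k=1$ for two coprime values of $k$. Thus $\zeta=1$.
\end{proof}

\subsection{From the leading parts to the heat invariants}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
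Let $Y\subset V_N$ be the set of two-sided $f$ for which there is a two-sided $g\in V_N\setminus Gf$ with $H_k(g)=H_k(f)$ for all $k$. By Chevalley's theorem, $Y$ is constructible. We claim that $\dim Y\leq2N-3$.

Suppose not. The limits of convergent sequences $\varepsilon_jf^{(j)}$, with $f^{(j)}\in Y$ and $\varepsilon_j\to0$ in $\CC^\times$, form the cone over the part at infinity of the projective closure of $Y$. This cone has the same dimension as $Y$. By Lemma~\ref{lem:codim}, we may thus choose such a sequence with a good limit $f$.

Let $g^{(j)}\notin Gf^{(j)}$ be two-sided with the same invariants $H_k$ as $f^{(j)}$. By Lemma~\ref{lem:orbits}(1), we may take $g^{(j)}$ to be balanced. Since $H_k(g^{(j)})=H_k(f^{(j)})=O(|\varepsilon_j|^{-k})$, Theorem~\ref{thm:bound} shows that $\varepsilon_jg^{(j)}$ is bounded. After passing to a subsequence, it has a limit $g$.

By \eqref{eq:top}, the function $H_k^{\varepsilon}(h)=\varepsilon^kH_k(h/\varepsilon)$ is a polynomial in $(\varepsilon,h)$, and $H_k^0(h)=c_k\CT(h^k)$. It is $G$-invariant, and
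\begin{equation}\label{eq:same}
H_k^{\varepsilon_j}(\varepsilon_jf^{(j)})=H_k^{\varepsilon_j}(\varepsilon_jg^{(j)}).
\end{equation}
In the limit we get $c_k\CT(f^k)=c_k\CT(g^k)$ for all $k$. By Theorem~\ref{thm:disc}, $c_k\neq0$ for $k\in\cS\cup\{3,4,5,7\}$. So $g\in Gf$ by Theorem~\ref{thm:moments}(2). After applying a fixed element of $G$ to the $g^{(j)}$, we may assume that $g=f$.

Choose $l$ with $f_l\neq0$, and let $\Pi=\{h\in V_N\mid h_l=f_l\}$. This affine hyperplane is transverse to $zf'$. By Theorem~\ref{thm:moments}(1), finitely many of the $H_k^0$ define an immersion of $\Pi$ at $f$. For all small $\varepsilon$, the corresponding $H_k^\varepsilon$ then separate the points of one fixed neighbourhood of $f$ in $\Pi$.

For large $j$, both $\varepsilon_jf^{(j)}$ and $\varepsilon_jg^{(j)}$ can be moved into this neighbourhood by substitutions $z\mapsto tz$ with $t$ close to $1$. By \eqref{eq:same}, the two resulting points coincide. Hence $g^{(j)}\in Gf^{(j)}$, a contradiction. This proves the claim.

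Let $\Sigma_N$ be the set of real elements of the Zariski closure of $Y$. It is a real algebraic set of dimension at most $2N-3$. Let $f\in\cD_N\setminus\Sigma_N$, and let $g$ come from an isospectral domain of degree at most $N$. For real $f$ we have $H_2(f)=c_2(1+\|f\|^2)$, so $\|g\|=\|f\|$. If $f=0$, then both domains are discs. Otherwise $f$ and $g$ are two-sided, and $g\in Gf$ because $f\notin Y$. The domains are then congruent by Lemma~\ref{lem:orbits}(3).

The last assertion holds because $\cD_N^{\mathrm{reg}}$ is a manifold of dimension $2N-2$.
\end{proof}

\end{document}
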